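\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,color,url}
\newtheorem{thr}{Theorem}
\newtheorem{claim}[thr]{Claim}

\theoremstyle{definition}
\newtheorem{problem}[thr]{Problem}

\begin{document}

\title{Nonnegative rank depends on the field in size five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit a $5\times5$ matrix with entries in $\{0,1,2,3\}$ whose nonnegative rank is four over the reals and five over the rationals. This gives a short proof of Shitov's theorem that the two ranks can differ, including its form with a $21\times21$ matrix and $19$ summands. No smaller example exists.
\end{abstract}

\maketitle

For a subfield $\mathcal{F}\subset\mathbb{R}$ and a nonnegative matrix $A$ over $\mathcal{F}$, write $\operatorname{Rank}_+(A,\mathcal{F})$ for the least number of nonnegative rank-one matrices over $\mathcal{F}$ that add up to $A$. We omit the field when it is $\mathbb{R}$, and $\operatorname{Rank}A$ stands for the usual rank. The following question goes back to Cohen and Rothblum~\cite{CR}.

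\begin{problem}\label{prCR}
Can $\operatorname{Rank}_+(A,\mathbb{Q})$ exceed $\operatorname{Rank}_+A$ for a rational matrix $A$?
\end{problem}

Two independent solutions appeared in 2016. Shitov~\cite{ShII,ShRev} found a $21\times21$ integer matrix for which these ranks are at least $20$ and at most $19$, respectively. He attaches four gadgets to a $5\times5$ matrix in order to turn some of its entries into unknowns, and this method later led to a universality theorem~\cite{ShUni}. Chistikov, Kiefer, Maru\v{s}i\'c, Shirmohammadi, and Worrell~\cite{CKMSW} found a $6\times11$ matrix with ranks $6$ and $5$. Their proof treats four types of factorizations by means of nested polygons and constraint propagation. In the other direction, Kubjas, Robeva, and Sturmfels~\cite[Corollary~4.6]{KRS}, extending~\cite{CR}, proved that the two ranks of a rational matrix $A$ agree whenever $\operatorname{Rank}_+A\leqslant3$.

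The proof below needs neither gadgets nor geometry, but it owes several ideas to earlier work. As in~\cite{ShII}, we color the summands according to their zero patterns and obtain an irrational number from vanishing minors. As in~\cite{CKMSW}, we enlarge a matrix to exclude its unwanted factorizations. The matrix we enlarge is completely positive and its graph is a cycle; such matrices are known to have at most two minimal completely positive factorizations, see~\cite{SM}. The column space argument in Claim~\ref{cH} is standard, see~\cite{Vavas}.

\bigskip

Our goal is a self-contained proof of the following result. Its second part is the main theorem of~\cite{ShII}.

\begin{thr}\label{main}
There is a $5\times5$ nonnegative integer matrix $\mathcal{A}$ with
$$\operatorname{Rank}\mathcal{A}=\operatorname{Rank}_+\mathcal{A}=4,\qquad\operatorname{Rank}_+(\mathcal{A},\mathbb{Q})=5.$$
There is also a $21\times21$ nonnegative integer matrix which is a sum of $19$ nonnegative rank-one matrices over $\mathbb{R}$ but not over $\mathbb{Q}$.
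\end{thr}

The irrationality comes from the matrices
$$
\mathcal{C}(x,y)=
\begin{pmatrix}
3&1&1\\
1&1+x&0\\
1&0&1+y
\end{pmatrix}.
$$
Each of them has rank at least two, because its first two rows are independent.

\begin{claim}\label{cC}
If $\mathcal{C}(x,y)$ and $\mathcal{C}(-x,-y)$ are both singular, then $3x^2=1$.
\end{claim}

\begin{proof}
The two determinants are $1+3xy\pm2(x+y)$. If both vanish, then $y=-x$ and $1+3xy=0$.
\end{proof}

\bigskip

Our example is the symmetric matrix
$$
\mathcal{A}=
\begin{pmatrix}
\textcolor{red}{3}&0&1&1&2\\
0&\textcolor{blue}{3}&1&1&2\\
1&1&2&0&1\\
1&1&0&2&1\\
2&2&1&1&3
\end{pmatrix}.
$$
Its columns lie in the hyperplane
$$H=\{u\in\mathbb{R}^5:\ 2u_1+2u_2=u_3+u_4+2u_5\},$$
and its top-left $4\times4$ minor equals $12$. Hence $\operatorname{Rank}\mathcal{A}=4$, and $H$ is the column space of $\mathcal{A}$.

\begin{claim}\label{cUp}
$\operatorname{Rank}_+\mathcal{A}=4$.
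\end{claim}

\begin{proof}
The nonnegative rank is at least the rank, so it suffices to find four summands. The positive numbers $p=1+1/\sqrt{3}$ and $q=1-1/\sqrt{3}$ satisfy $p+q=2$ and $1/p+1/q=3$. The nonnegative vectors
\begin{align*}
a&=(1,0,p,0,q/2)^\top,& b&=(0,1,0,p,q/2)^\top,\\
c&=(1,0,0,q,p/2)^\top,& d&=(0,1,q,0,p/2)^\top
\end{align*}
belong to $H$, and we have
$$\mathcal{A}=\frac{aa^\top+bb^\top}{p}+\frac{cc^\top+dd^\top}{q}.$$
Indeed, the top-left $4\times4$ blocks of the two sides agree by inspection. On both sides, all rows and columns satisfy the equation of $H$, which determines the remaining entries.
\end{proof}

\begin{claim}\label{cH}
If $\mathcal{A}$ is a sum of four nonnegative rank-one matrices, then each of them has a non-zero entry in the top-left $2\times2$ block.
\end{claim}

\begin{proof}
Write each summand as $uv^\top$ with non-zero nonnegative vectors $u,v$. The span of the four vectors $u$ contains the four-dimensional column space $H$, so it equals $H$. Thus every $u$ lies in $H$, and so does every $v$ because $\mathcal{A}$ is symmetric. By the equation of $H$, a non-zero nonnegative vector in $H$ has a positive first or second coordinate.
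\end{proof}

\begin{claim}\label{cLow}
$\operatorname{Rank}_+(\mathcal{A},\mathbb{Q})=5$.
\end{claim}

\begin{proof}
Splitting $\mathcal{A}$ into its rows gives five rational summands, and fewer than four are impossible. Suppose that $\mathcal{A}$ is a sum of four rational nonnegative rank-one matrices. Call a summand \textcolor{red}{red} if its $(1,1)$ entry is positive, and \textcolor{blue}{blue} if its $(2,2)$ entry is positive. Since $\mathcal{A}_{12}=\mathcal{A}_{21}=0$, every summand has a color by Claim~\ref{cH}. A red summand $uv^\top$ has $u_1,v_1>0$ and $u_1v_2=u_2v_1=0$, so its second row and column vanish. Likewise, the first row and column of a blue summand vanish. In particular, no summand has both colors.

Let $R$ and $B$ be the sums of the red and of the blue summands, so $\mathcal{A}=R+B$. Then $R$ has the same first row and column as $\mathcal{A}$, and $B$ has the same second row and column as $\mathcal{A}$. By nonnegativity, both are zero at $(3,4)$ and $(4,3)$. With $x=R_{33}-1$ and $y=R_{44}-1$, their principal submatrices are therefore
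$$R(1,3,4\,|\,1,3,4)=\mathcal{C}(x,y),\qquad B(2,3,4\,|\,2,3,4)=\mathcal{C}(-x,-y).$$
Both have rank at least two, so each color has at least two summands, and hence exactly two. Both submatrices are then singular, and Claim~\ref{cC} gives $3x^2=1$. This is impossible for rational $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Claims~\ref{cUp} and~\ref{cLow} give the first part. For the second, take the $21\times21$ matrix $\operatorname{diag}(\mathcal{A},I_{15},0)$. The support of a nonnegative rank-one summand is a product of a set of rows and a set of columns, so it lies either inside the block $\mathcal{A}$ or at a single diagonal entry of $I_{15}$. The nonnegative rank is thus $4+15=19$ over $\mathbb{R}$ and $5+15=20$ over $\mathbb{Q}$.
\end{proof}

\bigskip

The size of $\mathcal{A}$ is optimal. By the result of~\cite{KRS} quoted above, any example for Problem~\ref{prCR} has real nonnegative rank at least four. Its rational nonnegative rank is then at least five, so it has at least five rows and five columns.

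Finally, Shitov~\cite{ShI} constructed a matrix over a number field $\mathcal{F}$ with $\operatorname{Rank}A=\operatorname{Rank}_+A=5<\operatorname{Rank}_+(A,\mathcal{F})$. In the conclusion of that paper, he asked whether the dependence on the field can occur when $\operatorname{Rank}_+A=4$, and whether $\operatorname{Rank}A=\operatorname{Rank}_+A<\operatorname{Rank}_+(A,\mathbb{Q})$ is possible for a rational matrix. The matrix $\mathcal{A}$ answers both questions in the affirmative.

\end{document}
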